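\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\operatorname{poly}(n)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VZ}{\textup{VASS}+$\Z$}
\newcommand{\blk}[1]{\underline{#1}}

\begin{document}
\title{Reachability in Two-Dimensional VASS with Integer Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector addition systems with states that have two nonnegative counters and any number of additional counters ranging over the integers. Reachability in this model was known to be PSPACE-hard, but the best upper bound was the non-elementary class $\mathbf{F}_4$. We show that the problem is NEXPTIME-complete when the updates of the two nonnegative counters are written in unary, and hence that it lies in 2NEXPTIME when they are written in binary. The main step is a doubly exponential bound on the length of shortest runs, which we obtain from a normal form that gathers the iterations of cycles.
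\end{abstract}
\maketitle

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton whose edges update counters that must stay nonnegative. Questions about such systems often involve further quantities that may become negative and are inspected only at the end of a run. These are modelled by \emph{integer counters}. We write $k$-\VZ{} for systems with $k$ nonnegative counters and arbitrarily many integer counters. Reachability in a $k$-\VZ{} asks for a run of a $k$-dimensional VASS whose edge counts satisfy a given system of linear equations.

As an example, take two states $p,q$, joined in both directions by edges of effect zero, with loops
\begin{equation}\label{eq:gadget}
p\xrightarrow{(+1,-1)}p \qquad\text{and}\qquad q\xrightarrow{(-1,+1)}q .
\end{equation}
A computation that starts in $p$ with counter values $(a,0)$ and makes $b$ round trips can take the loop at $q$ at most $ab$ times. If that loop has effect $(-1,+2)$ instead, the bound becomes exponential in $b$, as in the example of Hopcroft and Pansiot~\cite{HP}. Integer counters can thus observe both products and exponentials.

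The subject of this paper is reachability in 2-\VZ. Without integer counters, two-dimensional VASS are well understood: their reachability relation is captured by finitely many linear path schemes~\cite{LS}, and reachability is PSPACE-complete for binary updates~\cite{Blondin}. As the example shows, finitely many such schemes cannot also capture the edge counts.

Bizi\`ere \emph{et al.}~\cite{VASSZ} studied $k$-\VZ{} for fixed $k$. They proved that reachability is NP-complete for $k=1$ and TOWER-hard for $k=3$. For $k=2$ they proved PSPACE-hardness under unary encoding and membership in the class $\mathbf{F}_4$ of the fast-growing hierarchy~\cite{Schmitz}. This leaves open the complexity of the two-dimensional case, and in particular whether it is elementary. We show that it is NEXPTIME-complete under unary encoding and in 2NEXPTIME under binary encoding. Non-elementary complexity therefore begins at exactly three nonnegative counters.

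Our starting point is the normal form that Lechner, Mayr, Ouaknine, Pouly and Worrell~\cite{LMOPW} used to model check flat Freeze LTL on one-counter automata. They fold the iterations of a cycle into one symbol, move positive cycles to the left and negative cycles to the right, and count the configurations that obstruct these moves. The moves preserve edge counts, so integer counters do not notice them. With two nonnegative counters the number of obstructions is unbounded. We show that it can nevertheless be made a tiny fraction of the length of a long run. We then show that a folded path with so few symbols can be shortened by lowering its exponents. This bounds the length of shortest runs by a double exponential. A second use of gathering gives certificates of exponential size.

Two related works also control nonlinear behaviour by linear means. Givan \emph{et al.}~\cite{GMWK} decide systems of linear constraints and inequalities $u\le vw$ in NEXPTIME by separating bounded from unbounded variables. Czerwi\'nski \emph{et al.}~\cite{CJLO} obtain an elementary bound for three-dimensional VASS by approximating reachability sets with small semilinear sets, and that problem has recently been shown to be PSPACE-complete~\cite{Three}. These results do not cover 2-\VZ, in which the total number of counters is unbounded. Our lower bound combines the multiplication triples of~\cite{CLLLM} with the recent NEXPTIME-hardness of existential Presburger arithmetic with divisibility~\cite{BCP}.

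\section{Preliminaries}

\subsection{VASS with Integer Counters}

A \emph{2-\VZ} is a tuple $(V,E,\Delta,\zeta)$, where $(V,E)$ is a finite directed multigraph, $\Delta:E\to\{-1,0,1\}^2$ gives the \emph{effect} of each edge on the nonnegative counters $x$ and $y$, and $\zeta:E\to\Z^d$ gives the updates of the integer counters. Both maps extend additively to paths. From now on the word \emph{counter} on its own means $x$ or $y$.

The \emph{Parikh image} $\Psi(\pi)\in\N^E$ of a path $\pi$ counts the occurrences of each edge. A path is \emph{valid} from $c\in\N^2$ if $c+\Delta(\gamma)\ge0$ for each of its prefixes $\gamma$.

An instance of the \emph{reachability problem} also specifies states $v_{\rm in},v_{\rm out}$ and a vector $z\in\Z^d$. A \emph{run} is a path from $v_{\rm in}$ to $v_{\rm out}$ that is valid from $(0,0)$ and has effect $(0,0)$. A run $\pi$ is \emph{accepting} if $\zeta(\pi)=z$, and the question is whether an accepting run exists. Runs with the same Parikh image are \emph{equivalent}.

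This formulation covers the usual problem with unary updates of $x$ and $y$. Larger updates can be split into unit steps. Nonzero initial and final values can be loaded and unloaded by loops whose numbers of iterations are fixed by four extra integer counters. The numbers in $\zeta$ and $z$ may be written in binary.

Let $n$ be an upper bound on $|V|$, $|E|$, $d$ and the bit length of these numbers. We write $\poly$ for a quantity bounded by a fixed polynomial in $n$, and \emph{exponential} means at most $2^{\poly}$. We use the scales
\[ H_i=2^{2^{ni}}\quad(i\ge1),\qquad\text{so that}\quad H_{i+1}=H_i^{2^n}. \]
Only finitely many polynomials occur in the proofs. By increasing $n$ we may therefore assume throughout that $2^{\poly}<H_1$ and $H_i^{\poly}<H_{i+1}$.

\subsection{Folded Paths}

A \emph{cycle} is a nonempty path that ends in its starting state. It is \emph{simple} if it has no other repetition of states. It is \emph{monotone} if its effect is $\ge0$ on both counters or $\le0$ on both counters. Otherwise it is a \emph{transfer} cycle: it decreases one counter and increases the other.

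Following~\cite{LMOPW}, a \emph{folded path} is a path written as a sequence of \emph{symbols}. Each symbol is a \emph{plain edge} or a \emph{block} $\blk{\omega^k}$, which stands for $k\ge1$ iterations of the cycle $\omega$. We allow $\omega$ to be non-simple. The \emph{checkpoints} of a folded path are the pairs of counter values at its two ends and between consecutive symbols.

\begin{lem}[Changing exponents]\label{lem:change}
Let $c_0,\dots,c_m$ be the checkpoints of a valid folded path whose blocks have cycles of length at most $\ell$. Replace the initial counter values and the exponents by arbitrary natural numbers, and let $c'_0,\dots,c'_m$ be the new checkpoints. If $c'_i\ge\min(c_i,\ell)$ on both counters for all $i$, then the new path is valid.
\end{lem}

\begin{proof}
Only the interiors of blocks need checking. If $\omega$ has nonnegative effect on a counter, then that counter is lowest during the first iteration of $\omega$. This iteration is safe if the counter starts at or above its old value, or at or above $\ell$. If the effect is negative, the same argument applies to the last iteration and the final value.
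\end{proof}

\begin{lem}[Gathering]\label{lem:gather}
If two blocks of a valid folded path have monotone cycles with the same Parikh image, then they can be merged into one block, preserving validity and the Parikh image.
\end{lem}

\begin{proof}
If the effect is nonnegative, delete the later block and add its exponent to the earlier one. Otherwise do the opposite. No checkpoint decreases, so Lemma~\ref{lem:change} applies.
\end{proof}

\subsection{Integer Cones}

We use the following bound several times.

\begin{thm}[Eisenbrand and Shmonin~\cite{ES}]\label{thm:es}
Let $X\subseteq\Z^D$ be a finite set of vectors with entries of absolute value at most $W\ge1$. Every $\N$-linear combination of $X$ is an $\N$-linear combination of at most $2D\log_2(4DW)$ elements of $X$.
\end{thm}

Write $\|\cdot\|$ for the $1$-norm. For $M\subseteq\N^D$ and $u\in\R^D$, let $\dist_H(u,M)$ be the distance from $u$ to the real cone generated by the elements of $M$ of norm at most $H$. The next lemma is a form of Hoffman's error bound~\cite{Hoffman}.

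\begin{lem}[Imposing equations]\label{lem:glue}
Let $A$ be an integer matrix with at most $D$ rows and at most $D$ columns, whose entries have absolute value at most $H$, where $H>D$. Let $M$ be an additive monoid of nonnegative integer vectors, and let $M_A=\{g\in M:Ag=0\}$. Then for every $u$,
\[ \dist_{H^{8D}}(u,M_A)\le H^{8D}\bigl(\dist_H(u,M)+\|Au\|\bigr). \]
\end{lem}

\begin{proof}
Let $g_1,g_2,\dots$ be the elements of $M$ of norm at most $H$, and let $v=\sum_k\lambda_kg_k$ be a point of their cone nearest to $u$. Consider the cone of pairs $(\nu,w)$ such that $\nu\ge0$, $\sum_k\nu_kAg_k=w$, and $w$ lies in a fixed closed orthant containing $Av$. By Cramer's rule, each extreme ray has an integer generator with at most $D+1$ nonzero entries, each of absolute value at most $D!H^{2D}$. For such a generator, $\sum_k\nu_kg_k$ is an element of $M$ of norm at most $H^{5D}$.

Write $(\lambda,Av)$ as a nonnegative combination of these generators. Those with $w\ne0$ have $\|w\|\ge1$, and all the $w$ lie in one orthant, so their coefficients sum to at most $\|Av\|$. Deleting them moves $v$ by at most $H^{5D}\|Av\|$ and leaves a combination of elements of $M_A$. Finally, $\|Av\|\le\|Au\|+DH\|u-v\|$.
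\end{proof}

\section{Normal Form for Paths}

In this section we rewrite a long run as a folded path that has few symbols relative to its length and uses only polynomially many distinct cycles. We first limit the number of distinct simple cycles (Lemma~\ref{lem:few}). We then observe that a path without monotone cycles is seldom near an axis (Lemma~\ref{lem:thin}), and we gather the short monotone cycles into polynomially many blocks (Lemma~\ref{lem:isolate}). Away from the axes nothing obstructs gathering, and this yields Theorem~\ref{thm:nf}.

The \emph{type} of a simple cycle consists of its starting state, its effect, and the least pair of counter values from which it is valid. There are $\poly$ types, and replacing a cycle by another of the same type preserves validity. A \emph{bundle} is a nonempty concatenation of simple cycles of one type. A similar replacement of short cycles is used in~\cite{MSW}.

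\begin{lem}[Few simple cycles]\label{lem:few}
Suppose that some disjoint factors of a run are bundles. There is a set $\Omega$ of $\poly$ simple cycles such that an equivalent run is obtained by replacing each bundle with at most $|\Omega|$ blocks of cycles from $\Omega$, keeping its type and its number of cycles.
\end{lem}

\begin{proof}
For each type, apply Theorem~\ref{thm:es} to the sum of the vectors $(1,\Psi(\omega))$ over all cycles $\omega$ in the bundles of that type. This gives a multiset of cycles with the same size and the same Parikh image, but with only $\poly$ distinct members. Distribute it over the bundles and sort each bundle.
\end{proof}

A path is \emph{thin} if none of its proper factors is a monotone cycle. Factors of thin paths are thin, and every monotone cycle has a thin monotone cycle as a factor.

\begin{lem}[Thin paths]\label{lem:thin}
In a valid thin path, at most $2nw$ edges are taken from a configuration in which some counter is below $w$.
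\end{lem}

\begin{proof}
If two edges were taken from the same state with the same value of $x$, then the factor between these two configurations would be a proper factor and a monotone cycle. The same holds for $y$.
\end{proof}

\begin{lem}[Isolating monotone cycles]\label{lem:isolate}
Let $\ell\ge n$. Every run of length $N$ is equivalent to a valid folded path with at most $(6n+1)n$ blocks such that:
\begin{enumerate}
\item the cycle of each block is monotone, has length at most $\ell$, and is a concatenation of two thin paths;
\item the plain edges can be divided into at most $N/\ell+\ell^{\poly}$ thin paths.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the equivalent valid folded paths whose blocks have thin monotone cycles of length at most $\ell$. Choose one with the fewest plain edges and, subject to that, the fewest blocks. By Lemma~\ref{lem:gather} it has at most $(\ell+1)^n$ blocks. No sequence of at most $\ell$ consecutive plain edges contains a monotone cycle. Hence the plain edges form at most $N/\ell+(\ell+1)^n+1$ thin paths.

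Next consider a block $\blk{\omega^k}$ with $k>\ell+1$ and $\Delta(\omega)\ne0$. Let $S$ be the set of counters on which $\omega$ has nonzero effect. Write $\omega=\gamma\gamma'$ so that the counter outside $S$, if there is one, is lowest at the end of $\gamma$. The rotation $\bar\omega=\gamma'\gamma$ never takes that counter below its starting value. The \emph{class} of the block consists of $S$, the sign of the effect, and the starting state of $\bar\omega$. There are at most $6n$ classes, which we treat in turn.

For a class with nonnegative effect, write each of its blocks as
\[ \omega^\ell\gamma\;\bar\omega^{\,k-\ell-1}\;\gamma'. \]
After $\omega^\ell\gamma$ the counters in $S$ are at least $\ell$, so any sequence of rotated cycles of the class is valid from there. Move the middle factors $\bar\omega^{\,k-\ell-1}$ of all blocks of the class to this position in the first of them. For a class with nonpositive effect, write each block as $\gamma\,\bar\omega^{\,k-\ell-1}\gamma'\omega^\ell$ and, symmetrically, move the middle factors to the last block. In both cases the counter values on all other parts of the run can only increase.

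Now unfold everything except the middle factors and the blocks of effect zero. The remaining blocks form at most $6n+1$ groups: one for each class and one for effect zero. Within a group, every change of exponents that preserves the Parikh image also preserves validity.

Let $G=n!\,\ell^n$. Suppose that $n+1$ blocks of a group have exponents above $G$. The Parikh images of their cycles satisfy a nontrivial integer linear relation with coefficients of absolute value at most $G$, and we may take one coefficient to be positive. Subtract these coefficients from the exponents repeatedly, until one of the exponents is at most $G$. By repeating this we leave at most $n$ exponents above $G$ in each group. Unfold the other blocks. All the unfolding adds $\ell^{\poly}$ thin paths.
\end{proof}

\begin{thm}[Normal form]\label{thm:nf}
Let $J\ge1$ and $m=(6n+1)n$. Every run of length $N\ge H_{2+(m+1)(J+2)}$ is equivalent to a valid folded path $\chi$ such that, for some $j\ge1$:
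\begin{enumerate}
\item $\chi$ has at most $N/H_{j+J}$ symbols;
\item its blocks use $\poly$ distinct cycles, each of which has length at most $H_j$ and is simple or monotone;
\item each monotone cycle occurs in at most one block.
\end{enumerate}
The polynomial in (2) does not depend on $J$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:isolate} with $\ell=H_{1+(m+1)(J+2)}$. There are at most $m$ blocks, so there is a $j$ with $H_{j+J+2}\le\ell$ such that none of their cycles has length in $(H_j,H_{j+J+2}]$. Put $w=H_{j+J+1}$ and $\Lambda=H_{j+J+2}$, and unfold the blocks whose cycles are longer than $\Lambda$. The plain edges now form at most $N/\ell+\ell^{\poly}+2N/\Lambda\le4N/\Lambda$ thin paths.

Cut the plain edges into windows of $w$ consecutive edges, leaving at most $(m+1)w$ edges over. By Lemma~\ref{lem:thin}, at most $8nwN/\Lambda$ windows start with a counter below $w$. Any other window can be replaced by any path with the same ends and the same Parikh image. Among the folded paths with simple cycles that qualify, take one with the fewest plain edges and then the fewest blocks. It has at most one block for each simple cycle and fewer than $n$ consecutive plain edges, and hence $2^{\poly}$ symbols. The total number of symbols is now at most
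\[ m+(m+1)w+8nw^2N/\Lambda+2^{\poly}N/w\le 2^{\poly}N/w. \]
Apply Lemma~\ref{lem:few} to the blocks of simple cycles to obtain (2), and then Lemma~\ref{lem:gather} to obtain (3). The number of symbols grows by a factor of $\poly$, so (1) holds.
\end{proof}

\section{Shortening Folded Paths}\label{sec:short}

In this section we show that the folded path of Theorem~\ref{thm:nf} can be shortened without changing $\zeta$. Its vector of exponents is an approximate solution of the homogeneous equations that a shortening must satisfy. If this vector is very close to a cone generated by small admissible modifications, then Lemma~\ref{lem:glue} produces an exact solution.

The difficulty is that the error must be much smaller than the inverse size of the generators. This need not hold at every scale, but we will see that it fails at only polynomially many. Say that a vector $u\ge0$ is \emph{$e$-tame} for $M\subseteq\N^D$ if
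\[ \dist_{H_i^e}(u,M)\le\|u\|\,H_i^e/H_{i+1} \]
for all but at most $e$ indices $i\ge1$. By Carath\'eodory's theorem, a nonnegative combination of $e$-tame vectors is $eD$-tame. We first prove tameness in a one-dimensional setting (Lemmas~\ref{lem:threads}--\ref{lem:tame}) and then carry it over to folded paths (Lemma~\ref{lem:section}).

\subsection{Flows on Chains}

Let $K=n^2$. Fix a set $T$ of $\poly$ \emph{kinds}, where each kind $\tau$ comes with integers $1\le a_\tau,b_\tau\le K$. A \emph{chain} is a sequence of \emph{slots} $1,\dots,L$, each of some kind. We write $a_k,b_k$ for the integers of slot $k$. The slot is \emph{growing}, \emph{neutral} or \emph{shrinking} according as $b_k-a_k$ is positive, zero or negative.

A \emph{flow} consists of nonnegative reals $\delta_0,\dots,\delta_L$ and $r_1,\dots,r_L$ such that
\[ \delta_{k-1}\le a_kr_k,\qquad \delta_k=\delta_{k-1}+(b_k-a_k)r_k\qquad(1\le k\le L). \]
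In the application, a slot is a transfer from one counter to the other and back, $r_k$ measures the iterations that we remove from it, and $\delta_k$ is the resulting loss in counter value. The inequality is equivalent to $\delta_k\le b_kr_k$, so the definition is invariant under reversing the chain and exchanging $a$ with $b$.

The \emph{image} of a flow is the vector consisting of $\delta_0$, $\delta_L$ and, for each kind, the sum of $r_k$ over the slots of that kind. Tameness of an image always refers to the monoid of images of integer flows on the same chain.

A \emph{thread} is a nonzero flow for which there are $0\le\alpha\le\beta\le L+1$ such that:
\begin{itemize}
\item $\delta_k>0$ exactly when $\alpha\le k<\beta$;
\item $r_k=0$ when $k<\alpha$ or $k>\beta$;
\item $\delta_{k-1}=a_kr_k$ at the \emph{interior} slots, that is, for $\alpha<k<\beta$.
\end{itemize}
The pair $(\alpha,\beta)$ determines the thread up to scaling. A thread with $\alpha=\beta$ uses a single neutral slot. Any other thread starts at the left end or at a growing slot, and stops at the right end or at a shrinking slot.

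\begin{lem}[Decomposition into threads]\label{lem:threads}
Every flow is a sum of threads.
\end{lem}

\begin{proof}
Proceed from left to right, keeping $\delta_{k-1}$ divided among unfinished threads. Continuing all of them through slot $k$ uses $\delta_{k-1}/a_k$ out of $r_k$. At a growing slot the rest of $r_k$ starts a new thread, and at a neutral slot it forms a thread by itself. At a shrinking slot we have $\delta_k=f\,b_k\delta_{k-1}/a_k$ for some $f\in[0,1]$. Continue a fraction $f$ of each thread and stop the remainder. This uses exactly $r_k$, because $r_k$ is determined by $\delta_{k-1}$ and $\delta_k$.
\end{proof}

\begin{lem}[Monotone chains]\label{lem:mono}
Suppose that a chain has no shrinking slot or no growing slot. Then the image $u$ of a flow with $\delta_{k-1}=a_kr_k$ for all $k$ is $\poly$-tame.
\end{lem}

\begin{proof}
By symmetry assume that no slot is shrinking, and scale so that $\|u\|=1$. For all but $|T|+2$ indices $i$, every coordinate of $u$ is either \emph{large}, meaning at least $1/H_i$, or \emph{tiny}, meaning below $1/H_{i+1}$. Fix such an $i$ and put $H=H_i$.

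Call slot $k$ \emph{low} if $\delta_{k-1}<H^{-2}$ and \emph{high} otherwise. The low slots form a prefix $1,\dots,h$. Each high slot has $r_k\ge H^{-2}/K$, so there are at most $KH^2$ high slots. Each growing slot multiplies $\delta$ by at least $1+1/K$, and $\delta_L\le1$, so at most $q=2K\log_2H$ high slots are growing.

A thread that uses only high slots can therefore be scaled so that its values $\delta_k$ are integers of size at most $K^q$. After a further multiplication by $K!$ it is an integer flow, and its image has norm at most $(KH^2+2)K!\,K^q\le H^{\poly}$. A thread on a single neutral slot is a multiple of an integer flow with image of norm $1$. By Lemma~\ref{lem:threads}, this settles the case $h=0$.

If $h\ge1$, it suffices for the same reason to find a flow with $\delta'_0=\dots=\delta'_h=0$ whose image is within $\poly/H_{i+1}$ of $u$. Note that $\delta_0$ is tiny. The sum of $r_k$ over the low growing slots is at most $\delta_h<KH^{-2}<1/H$, so every growing kind with a large coordinate has a high slot.

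Set $\delta'_0=0$, and set $r'_k=0$ at every low growing slot $k$. If the kind of that slot has a large coordinate, add $r_k$ to a high slot of the same kind. Leave everything else unchanged. Each contribution to $\delta$ has been kept, postponed or deleted, so $0\le\delta'_k\le\delta_k$ for all $k$. At low slots $\delta'$ vanishes, and at high slots $r'_k\ge r_k$. Hence the result is a flow. Only tiny amounts were deleted, so its image is within $\poly/H_{i+1}$ of $u$.
\end{proof}

A \emph{peak} of a thread is a pair of interior slots $k<k'$ such that $k$ is growing, $k'$ is shrinking, and the slots between them are neutral.

\begin{lem}[Number of peaks]\label{lem:peaks}
Each extreme ray of the cone of images of flows is generated by the image of a thread with at most $(K+2)|T|^2$ peaks.
\end{lem}

\begin{proof}
The cone is pointed, and by Lemma~\ref{lem:threads} it is generated by the images of finitely many threads. Choose a thread on the given ray with $\beta-\alpha$ minimal. Choose a linear \emph{cost} function that vanishes on the ray and is positive on the rest of the cone. Every thread with smaller $\beta-\alpha$ then has positive cost.

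Let $\varphi_k$ be the cost coefficient of the kind of slot $k$. For $\alpha\le k<\beta$, define $p_k$ so that $p_k\delta_k$ is the cost of $\delta_0,r_1,\dots,r_k$. The rest of the thread costs $-p_k\delta_k$. At an interior slot we have $b_kp_k=a_kp_{k-1}+\varphi_k$. For a non-neutral slot put $f_k=\varphi_k/(b_k-a_k)$. This number depends only on the kind, and the relation becomes
\[ b_k(p_k-f_k)=a_k(p_{k-1}-f_k). \]
There are three cases for an interior slot $k$.
\begin{itemize}
\item It is neutral. The thread $(k,k)$ has positive cost, so $\varphi_k>0$ and $p_k>p_{k-1}$.
\item It is growing. The thread $(k,\beta)$ with $\delta_k=1$ costs $f_k-p_k>0$. Hence $p_{k-1}<f_k$ and $p_k-p_{k-1}\ge(f_k-p_{k-1})/K$.
\item It is shrinking. The thread $(\alpha,k)$ with $\delta_{k-1}=1$ costs $p_{k-1}-f_k>0$. Hence $p_k-p_{k-1}\ge(p_{k-1}-f_k)/K$.
\end{itemize}
In particular, $p_k$ increases with $k$.

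Consider the peaks $(k,k')$ with a given pair of kinds, and write $f=f_k$ and $f'=f_{k'}$. These peaks occupy disjoint ranges of slots. Across each of them $p$ increases by at least
\[ (f-p_{k-1})/K+(p_{k'-1}-f')/K\ge(f-f')/K. \]
After the first of them $p>f'$, and before the last of them $p<f$. So there are at most $K$ others.
\end{proof}

\begin{lem}[Tameness of flows]\label{lem:tame}
The image of every flow is $\poly$-tame.
\end{lem}

\begin{proof}
It suffices to treat the image $u$ of a thread from Lemma~\ref{lem:peaks}. Cut the chain into $\poly$ subchains: the parts before $\alpha$ and after $\beta$, the slots $\alpha$ and $\beta$ themselves, and interior stretches that have no shrinking slot or no growing slot. On the outer parts the flow is zero. On slots $\alpha$ and $\beta$ it is a multiple of an integer flow of polynomial size. On the interior stretches Lemma~\ref{lem:mono} applies.

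Hence the tuple of images on the subchains is $\poly$-tame for the product of their monoids. Its norm is at most $\poly\|u\|$, since $\delta_{k-1}\le Kr_k$. The tuple satisfies the equations stating that each subchain ends with the value of $\delta$ with which the next begins. Integer flows on the subchains that satisfy these equations concatenate to an integer flow on the chain. The result follows from Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Lowering Exponents}

Let $\chi$, $N$ and $j$ be as in Theorem~\ref{thm:nf}, where $J\ge3$ will be chosen later, and put $R=H_{j+J-1}$. Note that $N\ge H_{j+J}$. A block is \emph{heavy} if its exponent is at least $R$. A counter is \emph{tight} at a checkpoint if its value there is below $2R$. The monotone blocks cut $\chi$ into $\poly$ possibly empty \emph{sections}, in which all blocks have simple transfer cycles.

A \emph{plan} for a section $\sigma$ consists of a vector $\delta_{\rm in}\in\N^2$ and, for each heavy block, a natural number of iterations to be removed. The \emph{deficit} at a checkpoint is $\delta_{\rm in}$ plus the effect of the iterations removed before it. We require the deficit of a counter to be at most $0$ wherever that counter is tight, and the final deficit $\delta_{\rm out}$ to lie in $\N^2$. There is no upper bound on the numbers in a plan.

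The \emph{image} of a plan consists of $\delta_{\rm in}$, $\delta_{\rm out}$ and the total number of removed iterations of each cycle. The images form a monoid $M_\sigma$ of dimension $D=\poly$. Let $u_\sigma\in\N^D$ consist of the first and last checkpoints of $\sigma$ and the total exponent of each cycle in $\sigma$.

\begin{lem}[Approximating a section]\label{lem:section}
There is $e=\poly$, independent of $J$, such that
\[ \dist_{H_i^e}(u_\sigma,M_\sigma)\le N H_i^e/H_{i+1} \]
for all but at most $e$ of the indices $i$ with $H_{i+1}\le R$.
\end{lem}

\begin{proof}
At each checkpoint round the tight counters down to $0$. We divide the rounded values into \emph{strands}, as in the path decomposition of a network flow with gains. A strand has a positive real size and sits on one of the counters. It may be split at any time, with its history shared proportionally between the parts.

Begin with one strand for each nonzero rounded counter, and read $\sigma$ from left to right. Consider a heavy block $\blk{\omega^k}$, where $\omega$ subtracts $a$ from one counter and adds $b$ to the other. Move strands of total size $ak$ from the first counter to the second, or all of them if there is less, and multiply their sizes by $b/a$. A strand of size $s$ that is moved \emph{accounts for} $s/a$ iterations of $\omega$. At most $2R$ iterations of the block are left unaccounted for. After every symbol, terminate or create strands so that the total size on each counter is again its rounded value. The sizes terminated and created total $O(nR)$ per symbol. At a checkpoint no strand sits on a tight counter.

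Associate with each strand a vector in $\R^{D+1}$. If the strand is present at the first checkpoint, record its size there in the appropriate coordinate of $\delta_{\rm in}$. Do the same for the last checkpoint and $\delta_{\rm out}$. Record the iterations of each cycle that the strand accounts for. In the extra coordinate, the \emph{leak}, add up its sizes at creation and at termination, if these events occur. Since $\chi$ has at most $N/H_{j+J}$ symbols, the sum $\bar u$ of these vectors is within $N/R$ of $(u_\sigma,0)$. Also $\|\bar u\|=O(N)$.

We claim that the vector of each strand is $\poly$-tame for the monoid
\[ M^+=(M_\sigma\times\{0\})\cup(\N^D\times\{1,2,\dots\}). \]
Say that the strand starts on $x$. Group its moves into consecutive pairs, possibly leaving the last move unpaired. A pair uses cycles $\omega,\omega'$ with effects $(-a,b)$ and $(b',-a')$. Regard it as a slot of kind $(\omega,\omega')$ with integers $aa'$ and $bb'$. One unit of $r_k$ stands for $a'$ iterations of $\omega$ and $b$ iterations of $\omega'$. The sizes of the strand before and after each pair then define a flow on this chain.

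The vector of the strand is a linear function $F$ of the image of this flow. Here an unpaired move with effect $(-a,b)$ accounts for $\delta_L/a$ iterations and leaves size $b\delta_L/a$. The matrix $n!F$ has nonnegative integer entries, and $F$ changes the norms of nonnegative vectors by at most a polynomial factor in either direction. By Lemma~\ref{lem:tame}, it is enough to check that $n!F$ sends the image of each integer flow into $M^+$.

This is immediate if the resulting leak is positive, so suppose that it is zero. Multiply the flow by $n!$ and remove the iterations that it stands for.
\begin{itemize}
\item Between the two blocks of slot $k$, the deficit of $x$ is $\delta_{k-1}-a_kr_k\le0$.
\item Where the strand sits on $x$, the deficit of $y$ is zero.
\item After an unpaired move, the deficit of $x$ is zero.
\item Before the strand is created and after it is terminated, both deficits are zero, because the leak is zero.
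\end{itemize}
So a deficit is positive only on the counter that carries the strand, and that counter is not tight. The final deficit is nonnegative. We thus have a plan, which proves the claim.

It follows that $\bar u$ is $\poly$-tame for $M^+$. Now apply Lemma~\ref{lem:glue} to the single equation stating that the leak is zero, and use $N/R\le N/H_{i+1}$.
\end{proof}

\begin{thm}[Length of shortest runs]\label{thm:length}
If there is an accepting run, then there is one of length at most $2^{2^{\poly}}$.
\end{thm}

\begin{proof}
The total number of indices excluded by Lemma~\ref{lem:section}, over all sections, has a polynomial bound that does not depend on $J$. Let $J$ exceed this bound by $3$. Suppose that a shortest accepting run is long enough for Theorem~\ref{thm:nf} to apply. The threshold in that theorem is $2^{2^{\poly}}$, so it suffices to derive a contradiction. Choose an index $i$ with $j<i\le j+J-2$ that is excluded for no section.

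Let $M$ be the product of the monoids $M_\sigma$ with one further factor for each monotone block. That factor counts iterations to be removed, and is $\N$ if the block is heavy and $\{0\}$ otherwise. Let $u$ consist of the vectors $u_\sigma$ and the exponents of the monotone blocks. Then $\dist_{H_i^e}(u,M)\le NH_i^e/H_{i+1}$ for some $e=\poly$.

Let the matrix $A$ express the following homogeneous equations:
\begin{itemize}
\item the first section starts, and the last section ends, with deficit zero;
\item across each monotone block, the deficit changes by the effect of the removed iterations;
\item the values of $\zeta$ on all removed iterations sum to zero.
\end{itemize}
Its entries are at most $2^nH_j\le H_i$ in absolute value. The vector $u$ satisfies the first two conditions exactly. It violates the third only through $z$ and the plain edges, so $\|Au\|\le N/R$. By Lemma~\ref{lem:glue} there is $e'=\poly$ such that
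\[ \dist_{H_i^{e'}}(u,M_A)\le NH_i^{e'}/H_{i+1}<N/(2H_j)\le\|u\|. \]
Hence $M_A$ has a nonzero element of norm at most $H_i^{e'}$. This element removes at least one iteration, since otherwise all its deficits would vanish too. It removes at most $H_jH_i^{e'}\le R$ edges in total.

Carry out these removals in $\chi$. Only heavy blocks are affected, so the exponents stay nonnegative. A tight counter is not lowered, and any other counter remains at least $R\ge H_j$ at its checkpoint. By Lemma~\ref{lem:change} the result is valid. It has the same effect and the same value of $\zeta$ as $\chi$, so it is a shorter accepting run.
\end{proof}

\section{Reachability with Integer Counters}

Theorem~\ref{thm:length} already places reachability in EXPSPACE. In this section we improve the bound to NEXPTIME and prove a matching lower bound.

\subsection{Encoding Runs}

A run may traverse~\eqref{eq:gadget} doubly exponentially often, with a different amplitude each time. Our certificates therefore describe arithmetic progressions of folded paths. We first cut a run into short pieces (Lemma~\ref{lem:segments}) and then arrange that nearly all pieces come from exponentially many one-parameter families (Lemmas~\ref{lem:routes} and~\ref{lem:regular}). Lemma~\ref{lem:derive} compresses the resulting sequence.

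\begin{lem}[Returning to an axis]\label{lem:segments}
There is $s=\poly$ such that every run is equivalent to a concatenation of \emph{segments}: nonempty valid folded paths with simple cycles and at most $s$ symbols that start and end with $y<2n$. Moreover, at most $s$ of the segments contain a monotone block.
\end{lem}

\begin{proof}
Among the factorisations of equivalent runs into plain edges and bundles, minimise the number of plain edges, then minimise the number of bundles, and then maximise the sum of $x$ over the checkpoints. There are fewer than $n$ consecutive plain edges. The proofs of Lemmas~\ref{lem:change} and~\ref{lem:gather} apply equally to bundles, so each monotone type has at most one bundle.

Consider two bundles of the same transfer type. Move one cycle from the later to the earlier if the type increases $x$, and the other way if it decreases $x$. At the checkpoints between the bundles this raises $x$ and lowers $y$ by at most $n$. By the choice of factorisation the move must be invalid, so one of these checkpoints has $y<2n$. Cutting at all checkpoints with $y<2n$ thus leaves at most one bundle of each type in each piece. Now apply Lemma~\ref{lem:few}.
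\end{proof}

A \emph{port} is a state together with a value $y<2n$, so there are at most $P=2n^2$ ports. A \emph{node} is a pair $(p,x)$ consisting of a port and a value of $x$. The \emph{shape} of a segment consists of its starting port and its sequence of symbols with the exponents erased. There are exponentially many shapes.

Let $\mu=(n!)^s$. A \emph{route} in a shape without monotone blocks is a possibly empty subsequence of its blocks that transfer alternately from $x$ to $y$ and from $y$ to $x$, beginning and ending on $x$. To \emph{add} a route to a segment, raise the initial value of $x$ by $\mu$, and raise the exponent of each block of the route by just enough to pass the whole surplus to the other counter. All increments are integers of size at most $\mu n^s$. The final value of $x$ rises by a positive integer, the \emph{output} of the route. No checkpoint decreases, so by Lemma~\ref{lem:change} the result is again a segment.

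\begin{lem}[Decomposing a segment]\label{lem:routes}
Every segment without monotone blocks is obtained by adding routes to a \emph{base} segment, one that starts with $x<X_0=(2n)^s(\mu n^s+2n)$.
\end{lem}

\begin{proof}
We show that a route can be subtracted whenever the segment starts with $x\ge X_0$. Follow a counter through the segment, beginning with $x$. If a block reduces the followed counter to less than half its value, put that block in the route and follow the other counter. In this case the exponent of the block, and hence the new value of the other counter, is at least $1/(2n)$ times the old value.

Thus all followed values, and all exponents in the route, are at least $\mu n^s+2n$. In particular we end on $x$. Subtracting the route leaves the exponents positive and every lowered counter at least $2n$, so Lemma~\ref{lem:change} applies.
\end{proof}

All numbers in a base segment are exponential, because a transfer block multiplies $x+y$ by at most $n$. A \emph{rule} consists of a base segment and a route. Its \emph{instance} with parameter $t\in\N$ is obtained by adding the route $t$ times. The instance leads from a node $(p,x_0+t\mu)$ to a node $(p',x'_0+tb)$, where $b$ is the output of the route, and its Parikh image is an affine function of $t$. There are exponentially many rules.

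\begin{lem}[Regular segments]\label{lem:regular}
Every run is equivalent to a concatenation of segments such that:
\begin{enumerate}
\item in the sequence of nodes at the ends of segments, no port occurs with values $x_1>x_2<x_3$ in this order;
\item all but exponentially many segments are instances of rules.
\end{enumerate}
\end{lem}

\begin{proof}
Consider all equivalent concatenations as in Lemma~\ref{lem:segments}, together with decompositions as in Lemma~\ref{lem:routes}. Maximise the sum of $x$ over the nodes. Subject to that, maximise the sum of the squares of the multiplicities of routes in segments.

If (1) fails, exchange the part between $x_1$ and $x_2$ with the part between $x_2$ and $x_3$. They are now executed with $x$ higher by $x_3-x_2$ and $x_1-x_2$ respectively. This contradicts maximality.

For (2), suppose that two segments of the same shape both use two distinct routes $\rho,\rho'$, with outputs $b\ge b'$. Replace one copy of $\rho'$ by $\rho$ in the earlier segment, and one copy of $\rho$ by $\rho'$ in the later. The result is an equivalent run in which $x$ is higher by $b-b'$ at the nodes between the two segments. So $b=b'$. But then the opposite exchange is possible too, and one of the two exchanges increases the sum of squares. Hence, for each shape and each pair of routes, at most one segment of that shape uses both routes. Every remaining segment without monotone blocks is an instance of a rule.
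\end{proof}

A \emph{fact} asserts that there is a valid path with a given Parikh image between two given nodes. All numbers are written in binary. We derive facts in four ways.
\begin{itemize}
\item[(D1)] Exhibit a segment or an empty path.
\item[(D2)] Compose two facts.
\item[(D3)] From a path from $(p,x)$ to $(p,x)$ with Parikh image $v$, infer one from $(p,x')$ to $(p,x')$ with Parikh image $kv$, for any $x'\ge x$ and $k\in\N$.
\item[(D4)] Exhibit a number $k\ge1$ and a list of rules whose parameters are integer affine functions of an index $i$. The parameters must be nonnegative for $0\le i<k$, and the instances must compose when listed for $i=0,1,\dots,k-1$ in turn.
\end{itemize}
These steps are sound. In (D4) every condition is affine in $i$ and need only be checked at the extreme values of $i$, and the Parikh image is the sum of an arithmetic progression. Derivations can therefore be checked in time polynomial in their size and in $2^{\poly}$.

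\begin{lem}[Short derivations]\label{lem:derive}
The fact given by a run of length $N\le2^{2^{\poly}}$ has a derivation of exponential size.
\end{lem}

\begin{proof}
Take the concatenation from Lemma~\ref{lem:regular}. Note that $\log N$ is exponential.

\emph{Removing repeated nodes.} For each port that occurs, mark an occurrence with the largest value of $x$, and cut the run at the marks. From each part, erase loops with no inner repetition of nodes until no node repeats. By Theorem~\ref{thm:es}, the total Parikh image of the loops erased at a port $p$ is an $\N$-linear combination of the images of exponentially many of them. Using (D3), we can insert these at the mark of $p$. It therefore suffices to treat one sequence of segments whose nodes are distinct, except possibly the first and the last. Its nodes form a subsequence of the original ones, so Lemma~\ref{lem:regular}(1) still holds.

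\emph{Cutting into stretches.} Let $U\ge\max(\mu,6P)$ be an exponential bound on the numbers $x_0,x'_0,b$ in all rules. Put $\varepsilon=U^{-10P}$ and $\theta=U^2/\varepsilon$. Divide the values of $x$ into \emph{bands} $[(1+\varepsilon)^i,(1+\varepsilon)^{i+1})$. Exponentially many bands meet $[1,N]$. We derive a segment directly by (D1) if one of the following holds:
\begin{itemize}
\item it is not an instance of a rule;
\item it starts or ends with $x<\theta$;
\item it ends at a port whose previous occurrence was in a different band.
\end{itemize}
There are exponentially many such segments, since nodes do not repeat and the values at each port first rise and then fall. It remains to treat a stretch of instances of rules in which $x\ge\theta$ at every node and each port $p$ stays within one band $[X_p,(1+\varepsilon)X_p)$.

\emph{Normalising the counter.} Call $\lambda=b/\mu$ the \emph{gain} of a rule. An instance leading from $(p,x)$ to $(p',x')$ satisfies $|x'-\lambda x|\le U^2\le\varepsilon x'$, so $\lambda X_p/X_{p'}$ is within $3\varepsilon$ of $1$. Consider the graph on ports formed by the rules used in the stretch. The product of the gains around a simple cycle of this graph is within $6P\varepsilon<\mu^{-P}$ of $1$, and it is a multiple of $\mu^{-P}$. Hence it equals $1$.

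Define $m_p$ to be $\mu^P$ times the product of the gains along the stretch up to an occurrence of $p$. This does not depend on the occurrence. After erasing cycles the product has fewer than $P$ factors, so $m_p$ is an integer multiple of $\mu$ and $m_p\le U^P$. Every rule used in the stretch satisfies $m_{p'}=\lambda m_p$.

At port $p$ write $x=r+m_ph$ with $0\le r<m_p$, and call $h$ the \emph{height}. Raising the initial height of an instance by one raises its parameter by the integer $m_p/\mu$ and its final height by one. The stretch is thus a walk in a graph $\mathcal G$ of exponential size, whose vertices are pairs $(p,r)$ and whose arcs are pairs of a rule and a residue $r$. An arc changes the height by a constant of absolute value at most $U^2+1$. Taken at height $h\ge U$, it is an instance of its rule and has Parikh image $B+hC$, for fixed integer vectors $B,C$ with exponential entries.

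Let $x_*\ge\theta$ be the initial value of $x$ in the stretch. A segment multiplies $x$ by at most $2U$, and each port stays in one band, so $X_p\le(4U)^Px_*$ for all $p$. Since nodes do not repeat, the length of the walk is at most
\[ P\bigl(\varepsilon(4U)^Px_*+1\bigr)\le U^{-7P}x_*. \]
The initial height is at least $U^{-P}x_*-1$. Therefore \emph{every} walk in $\mathcal G$ with the same start and the same length stays at height at least $U$, and so describes a valid path.

\emph{Gathering.} Consider the folded walks in $\mathcal G$ with simple cycles that have the same ends, unfolded length, height change and Parikh image in $\N^E$ as our walk. Choose one with the fewest plain arcs and then the fewest blocks. It has fewer consecutive plain arcs than $\mathcal G$ has vertices.

The \emph{signature} of a simple cycle of $\mathcal G$ consists of its length, its height change $a$, and the vectors $B,C$ such that it has Parikh image $B+hC$ when started at height $h$. There are exponentially many signatures. Let $k_1,\dots,k_m$ be the exponents of the blocks of one signature, and vary them while keeping their sum $k$ fixed. Each iteration raises all later heights by $a$. The contribution of these iterations to one another is $\binom k2aC$, however they are distributed. So the total Parikh image has the form
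\[ w_0+k_1w_1+\dots+k_mw_m, \]
where the $w_i$ are fixed integer vectors of exponential bit length. (Shafrir~\cite{Shafrir} redistributes letters in nilpotent groups in a similar way.) By Theorem~\ref{thm:es}, applied to the vectors $(1,w_i)$, only exponentially many $k_i$ need be nonzero. By minimality, $m$ is exponential.

The folded walk thus has exponentially many symbols. Each plain arc is derived by (D1) and each block by (D4).
\end{proof}

\subsection{Encoding Arithmetic}

We use two results on existential Presburger arithmetic with divisibility (EPAD), the existential theory of the integers with addition, order and divisibility. A satisfiable formula of size $m$ has a solution whose values are at most $2^{2^{\operatorname{poly}(m)}}$ in absolute value~\cite{LOW}, and satisfiability is NEXPTIME-hard~\cite{BCP}.

\begin{lem}[Lower bound]\label{lem:hard}
Reachability in 2-\VZ{} is NEXPTIME-hard, even if all numbers are written in unary.
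\end{lem}

\begin{proof}
We first simulate systems of linear equations and inequalities $u\le vw$ over $\N$. Represent each variable by the number of iterations of a loop of effect zero. Integer counters enforce linear equations between edge counts.

For each inequality $u\le vw$, the run passes through a fresh copy of~\eqref{eq:gadget}, which it enters and leaves at $p$. The copy is preceded by a loop of effect $(+1,0)$ and followed by a loop of effect $(-1,0)$. We require each of these two loops to be taken $v$ times, the edge from $p$ to $q$ to be taken $w$ times, and the loop at $q$ to be taken $u$ times. Then $x+y=0$ between the gadgets and $x+y=v$ inside the copy. The required counts can be achieved exactly when $u\le vw$.

Next we obtain exact products using multiplication triples, following~\cite{CLLLM}. Suppose that $C=AB$, and consider the constraints
\begin{gather*}
a+a'=A,\qquad b+b'=B,\qquad c+c'+c''=C,\\
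c\le ab,\qquad c'\le a'b,\qquad c''\le Ab'.
\end{gather*}
The right-hand sides of the inequalities sum to $C$, so all three must be equalities. The constraints therefore express that $a\le A$, $b\le B$ and $c=ab$.

Start with $A_0=2$ and $C_0=2B_0$. For $i<k$, use the triple $(A_i,B_i,C_i)$ to express
\[ A_{i+1}=A_i\cdot A_i,\qquad D_i=A_i\cdot B_{i+1},\qquad C_{i+1}=A_i\cdot D_i, \]
and require $B_k=A_k$. By induction, every solution has $A_i=2^{2^i}$ and $C_i=A_iB_i$. A solution exists: choose $B_i=A_iB_{i+1}$ for $i=k-1,\dots,0$. With $O(k)$ constraints we have thus made multiplication available for all numbers up to $2^{2^k}$.

Finally, take an EPAD formula. Express divisibility and its negation using quotients and remainders, inequalities using slack variables, conjunction by sums of squares, and disjunction by products. Write integers as differences of natural numbers and name all intermediate results. This gives an equisatisfiable system of polynomially many equations $a=1$, $a+b=c$ and $ab=c$ over $\N$. By~\cite{LOW}, if the system has a solution, then it has one bounded by $2^{2^k}$, where $k$ is polynomial in the size of the formula. Replace each product by the constraints above.
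\end{proof}

The same construction forces an edge to be taken $2^{2^k}$ times in a system of size polynomial in $k$, so the double exponential in Theorem~\ref{thm:length} is necessary.

\begin{thm}[Complexity of reachability]
Reachability in 2-\VZ{} is NEXPTIME-complete when the updates of the two nonnegative counters are written in unary.
\end{thm}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For membership, guess and check a derivation of exponential size of a fact that asserts a run with some Parikh image $v$, and check that $\sum_{e\in E}v(e)\zeta(e)=z$. By Theorem~\ref{thm:length} and Lemma~\ref{lem:derive}, such a derivation exists whenever there is an accepting run.
\end{proof}

Converting binary updates to unary costs one exponential, which gives the following.

\begin{cor}[Binary updates]
Reachability in 2-\VZ{} with all updates written in binary is in 2NEXPTIME.
\end{cor}

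\section{Conclusion}

We have shown that reachability in two-dimensional VASS with integer counters is elementary, and that it is NEXPTIME-complete under unary encoding. The upper bounds use only Theorem~\ref{thm:es} and standard facts about polyhedra. The lower bound depends on the recent preprint~\cite{BCP}, whereas the doubly exponential lower bound on the length of runs does not.

For binary updates of the nonnegative counters we have not determined the exact complexity, which lies between NEXPTIME and 2NEXPTIME. Our argument needs polynomially many types of simple cycles in Lemma~\ref{lem:few} and a polynomial value of $K$ in Lemma~\ref{lem:peaks}. Both quantities can be exponential under binary encoding.

Another question is the complexity for a fixed number of integer counters. The reduction in Lemma~\ref{lem:hard} spends new integer counters on each squaring, so it gives no information about that case.

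\end{document}
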